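\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\mathbb{P}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathcal{F}}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\tS{\widetilde{S}}
\newcommand\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the super-replication theorem\\
under proportional transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a market with a bond and a c\`adl\`ag stock traded under proportional transaction costs, Schachermayer proved a num\'eraire-based and a num\'eraire-free super-replication theorem. We obtain both from one short argument.

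The claim is first hedged approximately, with finitely many trades, by separation in a single $L^1$-space. One application of Koml\'os' theorem then gives an exact hedge, which turns out to be admissible. No closedness theorem for attainable claims, bipolar theorem in $L^0$, or concatenation of price systems is needed.
\end{abstract}

\section{Introduction}

In an arbitrage-free market without frictions, a capital $X_0$ suffices to cover a claim $X_T$ precisely when $X_0\geq\E_Q[X_T]$ for all equivalent martingale measures $Q$. Up to technical assumptions, this is the super-replication theorem of \cite{EQ95} and \cite{DS94}.

Suppose now that a share costs $S_t$ when bought and yields only $(1-\la)S_t$ when sold. E.~Jouini and H.~Kallal \cite{JK95} found the dual objects which then take over from martingale measures.

\begin{definition}
Let $0<\la<1$. A \emph{$\la$-consistent (local) price system} is a pair $(\tS,Q)$, where $Q\sim\p$ is a probability measure and $\tS$ is a c\`adl\`ag (local) $Q$-martingale with $(1-\la)S\le\tS\le S$.
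\end{definition}

Hedging theorems for currency markets were proved by Y.~Kabanov \cite{K99}, by Kabanov and G.~Last \cite{KL02}, by Kabanov and Ch.~Stricker \cite{KS02} and, for prices with jumps, by L.~Campi and W.~Schachermayer \cite{CS06}. For one stock and one bond, Schachermayer \cite{S14} showed that the choice between local and true martingales corresponds to the choice between two lower bounds on the liquidation value $V(\vp)$ of the hedge. The following two results are Theorems 1.4 and 1.5 of \cite{S14}. The standing assumptions and the terminology are those of that paper and are recalled in Section~\ref{s:def}.

\begin{theorem}[num\'eraire-based super-hedging]\label{t:nb}
Suppose that $S$ has a $\la'$-consistent local price system for every $0<\la'<1$. Let $0<\la<1$, let $X_0\in\R$, and let $X_T$ be an $\F_T$-measurable random variable with $X_T\geq-M$ for some $M\geq0$. The following are equivalent.
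\begin{itemize}
\item[(i)] There are a self-financing strategy $\vp$ with $\vp_0=(X_0,0)$ and $\vp_T=(X_T,0)$, and a constant $K\geq0$, such that $V_\tau(\vp)\geq-K$ a.s.\ for all stopping times $\tau\le T$.
\item[(ii)] $\E_Q[X_T]\le X_0$ for all $\la$-consistent local price systems $(\tS,Q)$.
\end{itemize}
\end{theorem}

\begin{theorem}[num\'eraire-free super-hedging]\label{t:nf}
Suppose that $S$ has a $\la'$-consistent price system for every $0<\la'<1$. Let $0<\la<1$, let $X_0\in\R$, and let $X_T$ be an $\F_T$-measurable random variable with $X_T\geq-M(1+S_T)$ for some $M\geq0$. The following are equivalent.
\begin{itemize}
\item[(i)] There are a self-financing strategy $\vp$ with $\vp_0=(X_0,0)$ and $\vp_T=(X_T,0)$, and a constant $K\geq0$, such that $V_\tau(\vp)\geq-K(1+S_\tau)$ a.s.\ for all stopping times $\tau\le T$.
\item[(ii)] $\E_Q[X_T]\le X_0$ for all $\la$-consistent price systems $(\tS,Q)$.
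\end{itemize}
\end{theorem}

The proof in \cite{S14}, which is also followed in the dynamic extension \cite{BR21}, studies the set of all attainable claims. This set is shown to be Fatou-closed, by means of the admissibility results of \cite{S13} and a Helly-type selection. The bipolar theorem for $L^0(\R^2)$ from \cite{KL02} (see \cite[Theorem 5.5.3]{KS09}) and an identification of the polar set then give Theorem~\ref{t:nf}. Theorem~\ref{t:nb} takes a further argument: one stops the market, lowers the transaction costs, concatenates price systems, and passes to the limit again.

We separate first and take a single limit afterwards. Three observations make this work.

\begin{enumerate}
\item Let $\mu$ be a mixture of measures $Q_m$ belonging to price systems with costs $\la_m\to0$. Ordinary separation in $L^1(\mu)$ gives hedges with finitely many trades and small shortfall. They need not be admissible. But their shortfall tends to zero under every $Q_m$, and this forces their limit to be admissible.
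\item The separation involves only the bond account and produces only the measure $Q$. The process $\tS$ then comes from the Hahn--Banach extension theorem. This yields local and true martingales in the same way, so the two theorems have the same proof.
\item The approximating hedges need to converge only at a countable family of times which depends on $S$ alone. One extraction is therefore enough, and the jumps of the limit never have to be located.
\end{enumerate}

Several ingredients are borrowed ideas. Separating finitely many trades from a claim and then fitting a martingale into the spread goes back to \cite{JK95}. Our Lemma~\ref{l:sandwich} is a variant of the sandwich results found there and in \cite{ChS98} and \cite{GRS10}. Separation in $L^1$ after a change of measure is standard in discrete time (see \cite{KS09}). Bounding the trading volume by a price system with smaller costs, and then passing to convex combinations, is taken from \cite{KS02}, \cite{CS06} and \cite{S14}. The rescaling of price systems in the admissibility step comes from the proof of \cite[Theorem 1.7]{S13}, and the stopping times $\rho_k$ below are essentially those of \cite[Sections 5 and 6]{S14}.

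No result of these papers is assumed. We use only the theorems of Hahn--Banach, Radon--Nikodym and Koml\'os, and textbook martingale theory.

\section{Definitions and Notations}\label{s:def}

As in \cite{S14}, the space $(\Omega,\F,(\F_t)_{0\le t\le T},\p)$ satisfies the usual conditions, $\F_0$ is trivial, $S$ is strictly positive, adapted and c\`adl\`ag, and
\[
\F_T=\F_{T-},\qquad S_T=S_{T-}.
\]
We write $S_*=\inf_{0\le t\le T}S_t$. ``Increasing'' means non-decreasing.

A process $A$ of finite variation may have left jumps $\Delta A_t=A_t-A_{t-}$ and right jumps $\Delta_+A_t=A_{t+}-A_t$. Removing both leaves its continuous part $A^c$. For c\`adl\`ag $Y$ one sets
\begin{equation}\label{e:int}
\int_0^tY\,dA=\int_0^tY_u\,dA^c_u+\sum_{0<u\le t}Y_{u-}\Delta A_u+\sum_{0\le u<t}Y_u\Delta_+A_u ,
\end{equation}
and $\int_s^t=\int_0^t-\int_0^s$.

A \emph{strategy} is a predictable process $\vp=(\vp^0,\vp^1)$ of finite variation, giving the numbers of bonds and shares held. Let $\vp^1=\vp^1_0+\vp^{1,\uparrow}-\vp^{1,\downarrow}$ be the Jordan decomposition. The strategy is \emph{self-financing} if
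\begin{equation}\label{e:sf}
\vp^0_t-\vp^0_s\le(1-\la)\int_s^tS\,d\vp^{1,\downarrow}-\int_s^tS\,d\vp^{1,\uparrow},\qquad 0\le s<t\le T.
\end{equation}
Its \emph{liquidation value} is
\[
V_t(\vp)=\min\big\{\vp^0_t+\vp^1_t(1-\la)S_t,\ \vp^0_t+\vp^1_tS_t\big\}.
\]

We shall approximate \eqref{e:int} by Riemann sums. For $q\in\N$ define stopping times
\[
\sigma^q_0=0,\qquad \sigma^q_{j+1}=\inf\{t>\sigma^q_j:|S_t-S_{\sigma^q_j}|>1/q\}\wedge T.
\]
Since $S$ is c\`adl\`ag, on each path they reach $T$ after finitely many steps. The integral \eqref{e:int} does not depend on $Y_T$, and for $Y=\one_{[a,b)}$ it equals $A_{b\wedge t}-A_{a\wedge t}$. Hence, for increasing $A$ with $A_0=0$,
\begin{equation}\label{e:riemann}
\Big|\int_0^tS\,dA-\sum_{j\geq0}S_{\sigma^q_j}\big(A_{\sigma^q_{j+1}\wedge t}-A_{\sigma^q_j\wedge t}\big)\Big|\le\frac{A_T}{q},\qquad 0\le t\le T.
\end{equation}
In particular, $\int S\,dA$ is predictable if $A$ is.

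\begin{definition}
A \emph{plan} is a pair $(B,C)$ of finite, increasing, predictable processes starting at $0$. They count the shares bought and the shares sold. The associated strategy $\vp=\vp(B,C)$ is
\[
\vp^0_t=(1-\la)\int_0^tS\,dC-\int_0^tS\,dB,\qquad \vp^1_t=B_t-C_t.
\]
\end{definition}

This strategy is self-financing, because $B-\vp^{1,\uparrow}=C-\vp^{1,\downarrow}$ is increasing.

The following convention lets us treat both theorems at once.
\begin{itemize}
\item For Theorem~\ref{t:nb}, let $\kappa=0$ and $\rho_k=\inf\{t:S_t>k\}\wedge T$ for $k\in\N$. A \emph{price system} is a $\la$-consistent local price system.
\item For Theorem~\ref{t:nf}, let $\kappa=1$ and $\rho_k=T$ for $k\in\N$. A \emph{price system} is a $\la$-consistent price system.
\end{itemize}
In both cases $X_T\geq-M(1+\kappa S_T)$, and (i) asks for $V_\tau(\vp)\geq-K(1+\kappa S_\tau)$. On each path the $\rho_k$ increase and are eventually equal to $T$.

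If $(\tS,Q)$ is a price system, then $\tS$ is a positive $Q$-supermartingale. Therefore
\begin{equation}\label{e:moment}
\E_Q[S_\tau]\le S_0/(1-\la)\qquad\text{for all stopping times }\tau\le T.
\end{equation}
Moreover, \emph{each stopped process $\tS^{\rho_k}$ is a true $Q$-martingale}. For $\kappa=1$ this holds by definition. For $\kappa=0$ the local martingale $\tS^{\rho_k}$ is dominated by the integrable variable $k+\tS_{\rho_k}$.

\section{Round trips}

For a stopping time $\tau\le T$ let $e^\tau$ be the indicator of $\rrbracket\tau,T\rrbracket\cup\llbracket T\rrbracket$.

\begin{definition}
A plan, and its strategy, are called \emph{simple} if
\[
B=\sum_{i=1}^Ib_i\,e^{\tau_i},\qquad C=\sum_{i=1}^Ic_i\,e^{\tau_i},
\]
where $\tau_1,\dots,\tau_I$ are stopping times bounded by some $\rho_k$, in any order, and $b_i,c_i\geq0$ are bounded and $\F_{\tau_i}$-measurable. If in addition $B_T=C_T$, we speak of a \emph{round trip}. We denote by $\mathcal G$ the set of terminal values $\vp^0_T$ of round trips.
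\end{definition}

These processes are predictable since $\F_T=\F_{T-}$. Since $S_T=S_{T-}$, the associated strategy is
\begin{equation}\label{e:simple}
\vp^0=\sum_i\big((1-\la)c_i-b_i\big)S_{\tau_i}e^{\tau_i},\qquad \vp^1=\sum_i(b_i-c_i)e^{\tau_i}.
\end{equation}
The simple plans, the round trips and the set $\mathcal G$ are convex cones.

\begin{lemma}\label{l:round}
Let $\vp=\vp(B,C)$ be a round trip and $(\tS,Q)$ a price system. Then
\begin{equation}\label{e:super}
\E_Q[\vp^0_T\mid\F_t]\le\vp^0_t+\vp^1_t\tS_t,\qquad 0\le t\le T,
\end{equation}
and in particular $\E_Q[\vp^0_T]\le0$. If $\tS\geq(1-\frac\la2)S$, then
\begin{equation}\label{e:volume}
\tfrac\la2\,\E_Q[S_*C_T]\le-\E_Q[\vp^0_T].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:simple} we have $\vp^0+\vp^1\tS=N-\Lambda$, where
\[
N_t=\sum_i(b_i-c_i)(\tS_t-\tS_{t\wedge\tau_i}),\qquad
\Lambda=\sum_i\Big(b_i(S_{\tau_i}-\tS_{\tau_i})+c_i\big(\tS_{\tau_i}-(1-\la)S_{\tau_i}\big)\Big)e^{\tau_i}.
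\]
As $\sum_i(b_i-c_i)=0$, we may replace $\tS_t$ by $\tS_{t\wedge\rho_k}$ in the first sum. Each of its terms then becomes a $Q$-martingale starting at $0$. The process $\Lambda$ is increasing, and it is integrable by \eqref{e:moment}. Since $\vp^0_T=N_T-\Lambda_T$, we obtain \eqref{e:super} and $\E_Q[\Lambda_T]=-\E_Q[\vp^0_T]$. If $\tS\geq(1-\frac\la2)S$, then $\Lambda_T\geq\frac\la2S_*C_T$, which gives \eqref{e:volume}.
\end{proof}

Conversely, round trips suffice to recognise the measures which belong to price systems.

\begin{lemma}\label{l:sandwich}
Let $Q\sim\p$ be a probability measure such that $S_\tau\in L^1(Q)$ for all stopping times $\tau\le T$, and $\E_Q[G]\le0$ for all $G\in\mathcal G$. Then there is a process $\tS$ such that $(\tS,Q)$ is a price system.
\end{lemma}

\begin{proof}
On the vector space $\mathcal E=\bigcup_kL^\infty(\F_{\rho_k})$ consider the least expected cost of acquiring $f$ shares,
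\[
p(f)=\inf\big\{\E_Q[-\vp^0_T]:\ \vp\text{ simple},\ \vp^1_T=f\big\}.
\]
Each $f\in\mathcal E$ can be acquired by trading at some $\rho_k$, so $p(f)<\infty$. Simple plans acquiring $f$ and $-f$ add up to a round trip, so their expected costs have a non-negative sum. Hence $p(f)>-\infty$ and $p(0)=0$. As the simple plans form a convex cone, $p$ is sublinear. The Hahn--Banach theorem gives a linear functional $\ell\le p$ on $\mathcal E$.

Let $\tau\le\rho_k$ be a stopping time and $F\in\F_\tau$. Selling, respectively buying, one share at time $\tau$ on the event $F$ shows that
\begin{equation}\label{e:ell}
(1-\la)\E_Q[S_\tau\one_F]\le-p(-\one_F)\le\ell(\one_F)\le p(\one_F)\le\E_Q[S_\tau\one_F].
\end{equation}
Thus on $\F_{\rho_k}$ the additive set function $F\mapsto\ell(\one_F)$ is non-negative and dominated by the finite measure $S_{\rho_k}\,dQ$. It is therefore countably additive and has an $\F_{\rho_k}$-measurable $Q$-density $Y_k$. Clearly $Y_k=\E_Q[Y_{k+1}\mid\F_{\rho_k}]$. Taking c\`adl\`ag versions, we may consistently define
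\[
\tS_t=\E_Q[Y_k\mid\F_t]\qquad\text{on }\{t\le\rho_k\}.
\]
This is a local $Q$-martingale on $[0,T]$, and a true martingale if $\kappa=1$. For $\tau=t\wedge\rho_k$ and $F\in\F_\tau$ we have $\ell(\one_F)=\E_Q[\tS_\tau\one_F]$, so \eqref{e:ell} gives $(1-\la)S_\tau\le\tS_\tau\le S_\tau$ a.s. Letting $k\to\infty$ and using right-continuity, we get $(1-\la)S\le\tS\le S$.
\end{proof}

\section{Passing to the limit}

Koml\'os' theorem \cite{K67} states that an $L^1$-bounded sequence of functions on a finite measure space has a subsequence whose Ces\`aro means converge almost everywhere to a finite limit. Let $D=(\mathbb Q\cap[0,T])\cup\{T\}$.

\begin{lemma}\label{l:limit}
Let $(B^n,C^n)_{n\geq1}$ be plans such that $(B^n_T+C^n_T)_{n\geq1}$ is bounded in $L^1(R)$ for some finite measure $R\sim\p$. Then there are a subsequence, with Ces\`aro means $(\bar B^n,\bar C^n)$, and a plan $(B,C)$ such that, almost surely,
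\[
\vp_t(\bar B^n,\bar C^n)\longrightarrow\vp_t(B,C)\qquad\text{for all }t\in D.
\]
\end{lemma}

\begin{proof}
Let $(\theta_i)_{i\geq1}$ enumerate the elements of $D$ and the stopping times $\sigma^q_j$. Equip $\Omega\times\N$ with the measure $R\otimes\sum_i2^{-i}\delta_i$ and apply Koml\'os' theorem to
\[
f_n(\cdot,2i-1)=B^n_{\theta_i},\qquad f_n(\cdot,2i)=C^n_{\theta_i}.
\]
Outside a null set, $\bar B^n_{\theta_i}$ and $\bar C^n_{\theta_i}$ then converge to finite limits for all $i$. Put
\[
B_t=\limsup_n\bar B^n_t,\qquad C_t=\limsup_n\bar C^n_t,\qquad 0\le t\le T,
\]
and $B=C=0$ on the null set. These processes are predictable, increasing, zero at $0$ and finite at $T$, so they form a plan.

Let $t\in D$. Then $\bar B^n_t\to B_t$. The finite sum in \eqref{e:riemann} involves only values at the times $\theta_i$, so the sum for $\bar B^n$ converges to the sum for $B$. Hence
\[
\limsup_n\Big|\int_0^tS\,d\bar B^n-\int_0^tS\,dB\Big|\le\frac{2B_T}{q}\qquad\text{for every }q.
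\]
The same holds for $C$, and the assertion follows.
\end{proof}

\section{The proof of Theorems \ref{t:nb} and \ref{t:nf}}

$(i)\Rightarrow(ii)$. Let $\vp$ be as in (i) and let $(\tS,Q)$ be a price system. Integration by parts (Proposition~\ref{p:parts}) shows that $N=\vp^1\tS-\int\tS\,d\vp^1$ is a local $Q$-martingale with $N_0=0$. From \eqref{e:sf} and $(1-\la)S\le\tS\le S$ we get $\vp^0_t\le X_0-\int_0^t\tS\,d\vp^1$. Therefore
\[
-K\Big(1+\frac{\kappa\tS_t}{1-\la}\Big)\le V_t(\vp)\le\vp^0_t+\vp^1_t\tS_t\le X_0+N_t.
\]
The local martingale $N+\frac{K}{1-\la}\kappa\tS$ is thus bounded from below, so it is a supermartingale. In both cases $\kappa\tS$ is a true martingale. It follows that $\E_Q[N_T]\le0$, and $X_T\le X_0+N_T$ gives (ii).

\bigskip
\noindent
$(ii)\Rightarrow(i)$. For $m\geq1$ let $\la_m=\la/(m+1)$, and choose a $\la_m$-consistent price system $(\tS^m,Q_m)$, local if $\kappa=0$. With $a_m=\frac{1-\la}{1-\la_m}$, both $(\tS^m,Q_m)$ and $(a_m\tS^m,Q_m)$ are price systems, and
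\begin{equation}\label{e:edges}
\tS^m_t\to S_t,\qquad a_m\tS^m_t\to(1-\la)S_t\qquad\text{as }m\to\infty.
\end{equation}
Define the probability measure
\[
\mu=\sum_{m\geq1}2^{-m}Q_m\sim\p.
\]
By \eqref{e:moment}, each $S_\tau$ is in $L^1(\mu)$, and so $\mathcal G\subseteq L^1(\mu)$. By Lemma~\ref{l:round}, $\E_\mu[G]\le0$ for $G\in\mathcal G$. Also $X_T\in L^1(\mu)$, since $|X_T|\le X_T+2M(1+S_T)$ and $\E_{Q_m}[X_T]\le X_0$ for all $m$.

\medskip
\noindent
\emph{Step 1: approximate hedges.} We claim that $X_T-X_0$ lies in the norm closure of the convex cone $\mathcal G-L^1_+(\mu)$. If not, separation gives $h\in L^\infty_+$ with
\[
\E_\mu[hG]\le0<\E_\mu[h(X_T-X_0)]\qquad\text{for all }G\in\mathcal G.
\]
As $\E_\mu[G]\le0$, both inequalities persist when a small positive constant is added to $h$. So we may assume $h>0$ and $\E_\mu[h]=1$. By Lemma~\ref{l:sandwich}, the measure $dQ=h\,d\mu$ belongs to a price system. But $\E_Q[X_T]>X_0$, contrary to (ii).

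Hence there are round trips $(B^n,C^n)$ and random variables $\ve_n$ such that the strategies $\psi^n=(X_0,0)+\vp(B^n,C^n)$ satisfy
\begin{equation}\label{e:approx}
\psi^{0,n}_T\geq X_T-\ve_n,\qquad\psi^{1,n}_T=0,\qquad\ve_n\to0\ \text{ in }L^1(\mu).
\end{equation}
Since $Q_m\le2^m\mu$, we also have $\ve_n\to0$ in $L^1(Q_m)$ for every $m$.

\medskip
\noindent
\emph{Step 2: the limit.} As $\la_1=\la/2$, inequality \eqref{e:volume} gives
\[
\tfrac\la2\,\E_{Q_1}[S_*C^n_T]\le\E_{Q_1}[X_0-X_T+\ve_n],
\]
and the right-hand side is bounded in $n$. A non-negative c\`adl\`ag supermartingale with a strictly positive terminal value has a.s.\ a strictly positive infimum \cite[Proposition II.3.4]{RY99}. Applied to $\tS^1\le S$, this shows $0<S_*\le S_0$ a.s. So $dR=S_*\,dQ_1$ is a finite measure equivalent to $\p$, and $B^n_T=C^n_T$ is bounded in $L^1(R)$.

Apply Lemma~\ref{l:limit}, and replace $(B^n,C^n,\ve_n)$ by the corresponding Ces\`aro means. The plans are still round trips, and \eqref{e:approx} still holds. We obtain a self-financing strategy $\psi=(X_0,0)+\vp(B,C)$ with $\psi^n_t\to\psi_t$ a.s.\ for $t\in D$. In particular,
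\[
\psi^0_T\geq X_T,\qquad\psi^1_T=0.
\]

\medskip
\noindent
\emph{Step 3: admissibility.} Fix $t\in D$, $m\geq1$ and $a\in\{1,a_m\}$. By \eqref{e:super} and \eqref{e:approx},
\[
\psi^{0,n}_t+\psi^{1,n}_t\,a\tS^m_t\geq\E_{Q_m}[X_T\mid\F_t]-\E_{Q_m}[\ve_n\mid\F_t].
\]
The last term tends to $0$ in probability as $n\to\infty$. Moreover, $(1-\la_m)\E_{Q_m}[S_T\mid\F_t]\le\E_{Q_m}[\tS^m_T\mid\F_t]\le\tS^m_t\le S_t$. Hence
\[
\psi^0_t+\psi^1_t\,a\tS^m_t\geq\E_{Q_m}[X_T\mid\F_t]\geq-M\Big(1+\frac{\kappa S_t}{1-\la_m}\Big).
\]
Let $m\to\infty$ for each of the two choices of $a$. By \eqref{e:edges} we get, outside one null set,
\begin{equation}\label{e:adm}
V_t(\psi)\geq-M(1+\kappa S_t)
\end{equation}
for all $t\in D$.

Now let $t<T$ be arbitrary. For $s\in\{(1-\la)S_t,S_t\}$ we have
\[
\Delta_+\psi^0_t+s\,\Delta_+\psi^1_t=(s-S_t)\Delta_+B_t+\big((1-\la)S_t-s\big)\Delta_+C_t\le0.
\]
As $S$ is right-continuous, it follows that $V_t(\psi)\geq\lim_{r\downarrow t,\,r\in D}V_r(\psi)\geq-M(1+\kappa S_t)$. So, outside the same null set, \eqref{e:adm} holds for all $t\in[0,T]$, and hence at all stopping times.

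It remains to discard the surplus at time $T$. Put
\[
\vp=\psi-(\psi^0_T-X_T,\,0)\,\one_{\llbracket T\rrbracket}.
\]
This process is predictable because $\F_T=\F_{T-}$, and it is self-financing because $\psi^0_T\geq X_T$. It starts at $(X_0,0)$, agrees with $\psi$ before $T$, and ends at $(X_T,0)$, where $V_T(\vp)=X_T\geq-M(1+\kappa S_T)$. Thus (i) holds with $K=M$. \qed

\section{Appendix}

The implication $(i)\Rightarrow(ii)$ used integration by parts for a process with both left and right jumps. The formula is known (see \cite[Section 2]{CzS14}). For completeness we reduce it to the c\`adl\`ag case.

\begin{proposition}\label{p:parts}
Let $Y$ be a c\`adl\`ag local martingale and $A$ a predictable process of finite variation with $A_0=0$. Then $AY-\int Y\,dA$ is a c\`adl\`ag local martingale starting at $0$.
\end{proposition}

\begin{proof}
Put $J_t=\sum_{0\le u\le t}\Delta_+A_u$, with $\Delta_+A_T=0$ and $J_{0-}=0$, and put $A'=A-J_-$. Both $J$ and $A'$ are c\`adl\`ag and of finite variation, $J$ is adapted, and $A'$ is predictable. Hence $J_-$ and $A'$ are locally bounded. Write $\bullet$ for the stochastic integral. The product rules for a predictable and for an adapted c\`adl\`ag factor of finite variation \cite[Proposition I.4.49]{JS03} read
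\[
A'_tY_t=(A'\bullet Y)_t+\int_{(0,t]}Y_{u-}\,dA'_u,\qquad
J_tY_t=(J_-\bullet Y)_t+\sum_{0\le u\le t}Y_u\Delta_+A_u.
\]
Subtract $Y_t\Delta_+A_t$ from both sides of the second identity and add the first. By \eqref{e:int} the result is $A_tY_t=(A\bullet Y)_t+\int_0^tY\,dA$. Since $A$ is predictable and locally bounded, $A\bullet Y$ is a local martingale.
\end{proof}

\end{document}
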